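\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\LL}{\mathsf L}
\newcommand{\GA}{\mathsf A}
\newcommand{\GR}{\mathsf R}
\newcommand{\step}[1]{\medskip\noindent\textbf{\# Step #1}\par\smallskip}

\title{Critical belt speed and exponential decay to equilibrium\\ for a fibre lay-down process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic Fokker--Planck equation for fibre lay-down on a belt moving at speed $\kappa$. Bouin, Hoffmann and Mouhot proved exponential decay in a weighted $L^2$ space for small $\kappa$. We prove it in weighted $L^p$ spaces, without symmetry of the potential $V$, for all $\kappa<\kappa_c=I_1(K_-/D)/I_0(K_-/D)$. Here $D$ is the diffusivity, $K_-=\liminf|\nabla V|$, and $\kappa_c=1$ if $K_-=\infty$. This threshold is sharp when $|\nabla V|$ has a limit. We also prove the two-sided bounds on the stationary state $F$ that those authors left open. For the potentials $K_0(1+|x|^2)^{s/2}$, $s\ge1$, a stationary state exists if and only if $\kappa<\kappa_c$, and the decay then holds in the natural space $L^2(F^{-1})$. An example shows that decay in this last space can fail, for every $\kappa\in(0,1)$, under the hypotheses of Bouin, Hoffmann and Mouhot.
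\end{abstract}
\noindent{\bf AMS Class. No:} 35B40, 35H10, 35Q84, 60J60

\section{Introduction}

Non-woven fabrics are made by dropping long polymer filaments through turbulent air onto a conveyor belt. G\"otz, Klar, Marheineke and Wegener \cite{GKMW} modelled the deposited curve by a degenerate diffusion. For a belt at rest its equilibrium is explicit, and convergence rates were obtained in \cite{GK,DKMS}. For a moving belt no formula is available. Kolb, Savov and W\"ubker \cite{KSW} proved geometric ergodicity in total variation when the confining force tends to infinity, and also addressed the possible loss of ergodicity. Bouin, Hoffmann and Mouhot \cite{BHM} obtained exponential decay in a weighted $L^2$ space by hypocoercivity, for a slow belt and a potential which is radial at infinity. Our aim is to find the exact range of admissible speeds and the spaces in which the decay holds.

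The state of the fibre is $z=(x,\alpha)\in\RR^2\times\S^1$. Let $\tau=(\cos\alpha,\sin\alpha)$, $\tau^\perp=\partial_\alpha\tau$, and
\[
b:=\tau+\kappa e_1,\qquad a:=\tau^\perp\cdot\nabla V(x),
\]
where $\kappa\ge0$ is the belt speed and $\nabla=\nabla_x$. Given $D>0$ and a Brownian motion $B_t$, the process $X_t=(x_t,\alpha_t)$ solves
\begin{equation}\label{sde}
\rd x_t=b\,\rd t,\qquad \rd\alpha_t=-a\,\rd t+\sqrt{2D}\,\rd B_t .
\end{equation}
Its generator is $\GA=D\partial_\alpha^2+b\cdot\nabla-a\partial_\alpha$, and its density solves
\begin{equation}\label{fp}
\partial_tf=\LL f:=D\partial_\alpha^2f-b\cdot\nabla f+\partial_\alpha(af).
\end{equation}
We write $P_t$ and $S_t$ for the semigroups of $\GA$ and $\LL$, and $M_f=\int f\,\rd z$ for the mass. A \emph{stationary state} is a probability density fixed by $(S_t)$. Throughout, $K(x):=|\nabla V(x)|$ and we assume:
\begin{itemize}
\item[] \textbf{(A1)} \emph{Regularity and growth}: $V\in C^2(\RR^2)$ and $V(x)\to+\infty$ as $|x|\to\infty$.
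\item[] \textbf{(A2)} \emph{Non-vanishing force}: $K_-:=\liminf_{|x|\to\infty}K\in(0,\infty]$.
\item[] \textbf{(A3)} \emph{Slow variation}: $|\nabla^2V|=o(K)$ as $|x|\to\infty$.
\end{itemize}
By \textbf{(A3)}, $K(x')/K(x)\to1$ as $|x|\to\infty$ with $|x-x'|$ bounded. Following the lines of steepest descent, one deduces that $K=o(V)$ and $V\ge c|x|-C$.

\begin{remark}
The main theorem of \cite{BHM} is stated under hypotheses (H1)--(H5), which include \textbf{(A3)}, radial symmetry at infinity, and a Poincar\'e inequality for the probability measure $e^{-V}\rd x$. They imply ours. Indeed, if $K_-=0$, then $V$ is almost constant on arbitrarily wide distant annuli, which contradicts the Poincar\'e inequality; integrability of $e^{-V}$ then gives \textbf{(A1)}. Our assumptions also cover the anisotropic quadratic potentials used in applications \cite{LSTW}. Unlike \cite{BHM}, we use \textbf{(A3)} also when $\nabla V$ is bounded.
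\end{remark}

Let $m=I_1/I_0$ be the ratio of modified Bessel functions, which increases from $m(0)=0$ to $m(\infty)=1$. The critical speed is
\[
\kappa_c:=m(K_-/D).
\]
If $K_-<\infty$, let $\Lambda(\sigma)$ be the largest eigenvalue of $(D/K_-)\partial_\theta^2+\sin\theta\,\partial_\theta+\sigma\cos\theta$ on $\S^1$. We shall see that for $\kappa<\kappa_c$ there are unique numbers $0<\sigma_-\le1\le\sigma_+$ with $\Lambda(\sigma_\pm)=\pm\kappa\sigma_\pm$. If $K_-=\infty$, we set
\[
\sigma_-:=\frac1{1+\kappa},\qquad\sigma_+:=\frac1{1-\kappa}.
\]
The analysis rests on a pair of weights, one for $\GA$ and one for $\LL$.

\begin{proposition}\label{prop:weights}
Let $0\le\kappa<\kappa_c$. For $0<\sigma<\sigma_-$ there are $c>0$ and functions $W=e^{\sigma V+O(1+K)}$, $G=e^{-\sigma V+O(1+K)}$, of class $C^1$ in $x$ and $C^2$ in $\alpha$, such that
\begin{equation}\label{lyap}
\GA W\le-cKW,\qquad \LL G\le-cKG\qquad\text{for large }|x|.
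\end{equation}
For $\sigma>\sigma_+$ there is such a function $\underline G=e^{-\sigma V+O(1+K)}$ with $\LL\underline G\ge0$ for large $|x|$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0\le\kappa<\kappa_c$. Then \eqref{fp} has a unique stationary state $F$.
\begin{enumerate}
\item[(i)] For $0<\sigma<\sigma_-$ and $\sigma'>\sigma_+$ there is $C$ such that
\[
C^{-1}e^{-\sigma'V}\le F\le Ce^{-\sigma V}\qquad\text{on }\RR^2\times\S^1.
\]
\item[(ii)] Let $1\le p\le\infty$, $0<\sigma<\sigma_-$, and let $\omega=e^{\sigma V+O(1+K)}$ be a measurable weight. There are $C,\lambda>0$ and $T\ge0$ such that, whenever $\omega f\in L^p$,
\begin{equation}\label{decay}
\|\omega(S_tf-M_fF)\|_{L^p}\le Ce^{-\lambda t}\|\omega(f-M_fF)\|_{L^p}\qquad(t\ge T).
\end{equation}
One can take $T=0$ if $S_t$ is bounded for this norm, uniformly for bounded $t$. This holds if $\nabla V$ is bounded, or if $\omega=W^{1/p}G^{1/p-1}$.
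\end{enumerate}
\end{theorem}

For unbounded gradients, the space of \cite{BHM} corresponds to $p=2$ and $\sigma=\beta/2$, with a parameter $1<\beta<2/(1+\kappa)$, and is defined only for $\kappa<1/3$. For bounded gradients it corresponds to $\sigma=1/2$. Bounds of the form (i) are posed as an open question in \cite[Section 5]{BHM}. The range of $\kappa$ cannot be enlarged:

\begin{theorem}\label{thm:non}
There is no stationary state in any of the following cases:
\begin{enumerate}
\item[(a)] $\kappa\ge1$;
\item[(b)] $\kappa>m(K_+/D)$, where $K_+:=\limsup_{|x|\to\infty}K$;
\item[(c)] $\kappa=\kappa_c$, $K_-<\infty$, and $V$ is radial at infinity with $V'(r)=K_-+o(1/r)$.
\end{enumerate}
\end{theorem}

The semigroup $S_t$ is a contraction in $L^2(F^{-1})$, which \cite{BHM} singles out as the natural space for the problem. Decay in such a space has been proved for other kinetic equations by Dietert \cite{Die}, under assumptions on the stationary state, and by Monmarch\'e \cite{Mon}, through a Poincar\'e inequality for it. Here the answer depends on the potential. Let $(r,\psi)$ be the polar coordinates of $x$.

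\begin{theorem}\label{thm:nat}
Let $0\le\kappa<\kappa_c$ and $V\in C^\infty$. Assume one of the following:
\begin{enumerate}
\item[(a)] $V$ is radial at infinity and $rV''/V'\to s-1$ for some $s>1$;
\item[(b)] all derivatives of $V$ of positive order are bounded, and $\nabla^2V(x)\,x\to0$.
\end{enumerate}
Then there are $C,\lambda>0$ such that
\[
\|S_tf-M_fF\|_{L^2(F^{-1})}\le Ce^{-\lambda t}\|f-M_fF\|_{L^2(F^{-1})}\qquad(t\ge0).
\]
In case (a), moreover, $-\log F=(\Phi(\psi)+o(1))V$ as $r\to\infty$, where $\Phi\in C^2(\S^1)$ solves
\begin{equation}\label{Phi}
(1+\kappa\cos\psi)\Phi-\frac\kappa s\sin\psi\,\Phi'=1.
\end{equation}
\end{theorem}

Since $\Phi(0)=\sigma_-$ and $\Phi(\pi)=\sigma_+$, both exponents in Theorem~\ref{thm:main} are optimal in case (a). For the standard family $V=K_0(1+|x|^2)^{s/2}$, $s\ge1$, the picture is now complete. A stationary state exists if and only if $\kappa<1$ for $s>1$, and if and only if $\kappa<m(K_0/D)$ for $s=1$. When it exists, it attracts exponentially fast in $L^2(F^{-1})$.

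The additional hypotheses of Theorem~\ref{thm:nat} cannot simply be dropped.

\begin{theorem}\label{thm:cex}
There is a smooth radial potential with $K_-=\infty$, satisfying \textbf{(A1-2-3)} and the hypotheses of \cite{BHM}, with the following property. For all $\kappa\in(0,1)$, $D>0$ and $t\ge0$, the norm of $S_t$ on $\{f\in L^2(F^{-1}):M_f=0\}$ equals $1$.
\end{theorem}

That geometric ergodicity need not give an $L^2$ gap is known for non-reversible Markov chains \cite{KM}. The form $\exp(\sigma V+K\Gamma)$ of our weights is due to \cite{KSW} and was adapted to $L^2$ in \cite{BHM}. For $K_-=\infty$, the existence of $F$ and the convergence in total variation should be credited to \cite{KSW}. We choose $\Gamma$ so as to reach the optimal exponents, and we pair $W$ with the dual weight $G$. The hypocoercive functional is replaced by Harris's theorem \cite{HM} and a splitting of the semigroup in the spirit of \cite{GMM}.

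Section~\ref{sec:est} contains the estimates on the semigroup and Section~\ref{sec:weights} the construction of the weights. Theorems~\ref{thm:main} and~\ref{thm:non} are proved in Section~\ref{sec:ex}, and Theorems~\ref{thm:nat} and~\ref{thm:cex} in Section~\ref{sec:nat}. Subsets of $\RR^2$ are identified with their products with $\S^1$, and inequalities between densities hold almost everywhere.

\section{Estimates on the semigroup}\label{sec:est}

In this section $\kappa<1$, so $x_t$ moves at speed at most $2$.

\subsection{Local bounds}

Let $p_t(z,z')$ be the transition density of \eqref{sde}, and $p^0_t$ the one for $V=0$.

\begin{lemma}\label{lem:kernel}
The kernel $p_t^0$ is smooth for $t>0$ and invariant under translations in $x$. If $t\ge t_\rho:=(\rho+1)/(1-\kappa)$, it is bounded below by a positive constant on $\{|x-x'|\le\rho\}$. With $N_i=\sup_{B(x,2t)}|\nabla^iV|$,
\begin{equation}\label{girs}
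e^{-N}p_t^0\le p_t\le e^Np_t^0,\qquad N=C_D\big(N_1+t(N_1+N_1^2+N_2)\big).
\end{equation}
\end{lemma}

\begin{proof}
The field $\partial_\alpha$ and its brackets with $b\cdot\nabla$ span all directions, so $p^0$ is smooth by H\"ormander's theorem \cite{Hor}. By the support theorem \cite{SV}, $p^0_t(z,\cdot)$ has support $\{|x'-x-\kappa te_1|\le t\}$. Let $z'$ be an interior point of this set. Lebesgue measure is invariant for $V=0$, so $p^0_\eps(\cdot,z')$ has integral $1$. It is therefore positive on an open set, located within distance $2\eps$ of $x'$. For small $\eps$ this set lies in the support of $p^0_{t-\eps}(z,\cdot)$, whence $p_t^0(z,z')>0$. The lower bound follows by compactness.

The Girsanov density of \eqref{sde} with respect to the case $V=0$ is $\exp(-\frac1{2D}\int a\,\rd\alpha-\frac1{4D}\int a^2\rd t)$. It\^o's formula gives
\[
a\,\rd\alpha=\rd(\tau\cdot\nabla V)+(D\tau\cdot\nabla V-b\cdot\nabla^2V\tau)\,\rd t,
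\]
so its logarithm is bounded pathwise by $N$.
\end{proof}

We also have the Feynman--Kac formula $S_tf(z)=\EE_z[f(Y_t)\exp\int_0^t\partial_\alpha a(Y_s)\rd s]$, where $Y$ has generator $D\partial_\alpha^2-b\cdot\nabla+a\partial_\alpha$. By It\^o's formula, for any constant $\gamma$,
\begin{equation}\label{ito}
\LL Z\le-\gamma Z\ \text{ on }B(x,2t)\quad\Longrightarrow\quad S_tZ(x,\alpha)\le e^{-\gamma t}Z(x,\alpha).
\end{equation}
The same holds for $\GA$ and $P_t$.

\subsection{Contraction at infinity}

\begin{proposition}\label{prop:far}
Let $W,G>0$ satisfy \eqref{lyap}, and let $\omega$ be a weight with $|\log(W/\omega)|+|\log(G\omega)|\le CK$ for large $r$. Then there are $T,R>0$ such that, for $1\le p\le\infty$,
\begin{equation}\label{far}
\|\omega S_t(f\mathbf 1_{r>R})\|_{L^p}\le\tfrac12\|\omega f\|_{L^p}\qquad(T\le t\le2T).
\end{equation}
\end{proposition}

\begin{proof}
Given $T$, take $R$ so large that $K$ varies by a factor at most $2$ on $B(x,4T)$ whenever $r\ge R-4T$. For these $x$ and $t\le2T$, \eqref{ito} gives
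\[
P_t\omega\le e^{(C'-ct/2)K}\omega,\qquad S_t(\omega^{-1})\le e^{(C'-ct/2)K}\omega^{-1},
\]
with $C'$ independent of $T$. By \textbf{(A2)} the factor is at most $1/2$ for $t\ge T$, if $T$ is large. The first inequality gives \eqref{far} for $p=1$. The second gives it for $p=\infty$, since $S_t(f\mathbf 1_{r>R})$ vanishes for $r<R-4T$. The Riesz--Thorin theorem gives the other cases.
\end{proof}

\section{The weights $W$ and $G$}\label{sec:weights}

For large $r$ let $n=\nabla V/K$, let $n^\perp$ be its rotation by $\pi/2$, and let $\theta$ be the angle from $n$ to $\tau$. Then $\tau\cdot n=\cos\theta$ and $a=-K\sin\theta$. Given $\Psi(x)$ of class $C^1$ and a smooth function $\Gamma$ on $\S^1$, put
\begin{equation}\label{ansatz}
W=\exp\Big(\Psi+K\Gamma(\theta)+\frac KD\cos\theta\Big),\qquad G=\exp\big(-\Psi+K\Gamma(\theta)\big),\qquad q=\frac{\nabla\Psi}K .
\end{equation}
The $x$-derivatives of $K\Gamma(\theta)$ and $K\cos\theta$ are $O(|\nabla^2V|)=o(K)$. A direct computation then shows that both $\GA W/(KW)$ and $\LL G/(KG)$ equal $J+o(1)$ as $r\to\infty$, where
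\begin{equation}\label{J}
J=q\cdot b-\cos\theta+D\Gamma''+K\Gamma'(D\Gamma'-\sin\theta).
\end{equation}

\subsection{Unbounded force}

Define
\[
H_+(q)=q\cdot(n+\kappa e_1)-1,\qquad H_-(q)=q\cdot(-n+\kappa e_1).
\]

\begin{lemma}\label{lem:large}
Assume $K_-=\infty$ and $|q|\le N$, and let $0<\eps<1/2$. One can choose $\Gamma$ so that $J\le\max(H_+(q),H_-(q))+2\eps$ for large $r$. One can also choose $\Gamma$ so that $J\ge H_+(q)-2\eps$ for large $r$.
\end{lemma}

\begin{proof}
Take $D\Gamma'=g\sin\theta$, where $g$ is an affine function of $\cos\theta$, equal to $g_0$ at $\theta=0$ and to $g_\pi$ at $\theta=\pi$. Then
\begin{equation}\label{J2}
J=\frac KDg(g-1)\sin^2\theta+O(|\sin\theta|)+\begin{cases}H_+(q)+g_0&\text{if }\cos\theta\ge0,\\ H_-(q)+1-g_\pi&\text{if }\cos\theta<0.\end{cases}
\end{equation}
For $(g_0,g_\pi)=(\eps,1-\eps)$ we have $g(g-1)\le-\eps(1-\eps)$, so the first two terms add up to at most $C/K$. For $(g_0,g_\pi)=(-\eps,-2N-1)$ we have $g(g-1)\ge\eps$, so they add up to at least $-C/K$. In that case we also use $H_+-H_-=2q\cdot n-1\le2N$.
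\end{proof}

\subsection{Proof of Proposition \ref{prop:weights}}

We use \eqref{ansatz} with $\Psi=\sigma V$, so that $q=\sigma n$, and we extend the weights positively to the remaining compact set. If $K_-=\infty$, the result follows from Lemma~\ref{lem:large}, since $H_+=\sigma(1+\kappa n_1)-1$ and $H_-=\sigma(-1+\kappa n_1)$. Assume now $K_-<\infty$.

\step{1: The eigenvalue problem.}
For $k>0$, the operator $k^{-1}\partial_\theta^2+\sin\theta\,\partial_\theta+\sigma\cos\theta$ is self-adjoint for the weight $e^{-k\cos\theta}$. Let $\Lambda_k(\sigma)$ be its largest eigenvalue and $\varphi>0$ the eigenfunction, which is even. The function $\varphi^*=e^{-k\cos\theta}\varphi$ solves
\begin{equation}\label{adj}
k^{-1}(\varphi^*)''-\sin\theta\,(\varphi^*)'+(\sigma-1)\cos\theta\,\varphi^*=\Lambda_k\varphi^* .
\end{equation}
Hence $\Lambda_k(0)=\Lambda_k(1)=0$. The eigenvalue is analytic in $(k,\sigma)$, and $\Lambda_k'(0)=-m(k)$ is the mean of $\cos\theta$ for the weight. By the variational formula, $\Lambda_k$ is convex and $\Lambda_k(\sigma)/\sigma\to1$ as $\sigma\to\infty$. So $\Lambda_k(\sigma)/\sigma$ increases strictly from $-m(k)$ to $1$ on $(0,\infty)$. This justifies the definition of $\sigma_\pm$.

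\step{2: Monotonicity of the eigenfunctions.}
We have
\[
(e^{-k\cos\theta}\varphi')'=ke^{-k\cos\theta}(\Lambda_k-\sigma\cos\theta)\varphi,\qquad
(e^{k\cos\theta}(\varphi^*)')'=ke^{k\cos\theta}(\Lambda_k+(1-\sigma)\cos\theta)\varphi^*.
\]
Each right-hand side changes sign at most once on $(0,\pi)$, and $\varphi'$ and $(\varphi^*)'$ vanish at both ends. So on $(0,\pi)$, for $\sigma>0$, we have $\varphi'\le0$, while $(\varphi^*)'$ has the sign of $1-\sigma$.

\step{3: Choice of $\Gamma$.}
Take $K_1<K_-$, $k=K_1/D$ and $\Gamma=K_1^{-1}\log\varphi^*$. Then $D\Gamma'-\sin\theta=\varphi'/(k\varphi)$, and \eqref{adj} turns \eqref{J} into
\[
J=\Lambda_k(\sigma)+\sigma\kappa n_1+\frac{K-K_1}{kK_1}\,\frac{\varphi'(\varphi^*)'}{\varphi\varphi^*}.
\]
For large $r$ we have $K>K_1$, so the last term has the sign of $\sigma-1$. If $\sigma<\sigma_-$ and $K_1$ is close to $K_-$, then $J\le\Lambda_k(\sigma)+\kappa\sigma<0$. If $\sigma>\sigma_+$, then likewise $J\ge\Lambda_k(\sigma)-\kappa\sigma>0$. \qed

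\section{Existence and uniqueness of a steady state}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:main}}

\step{1: Harris's theorem.}
We use the following statement from \cite{HM}. Let a Markov kernel satisfy $PW\le\gamma W+C_0$ with $W\ge0$ and $\gamma<1$. Suppose that the measures $P(z,\cdot)$ dominate a common nonzero measure on $\{W\le C_1\}$, for some $C_1>2C_0/(1-\gamma)$. Then $P$ has a unique invariant probability, and its iterates decay geometrically on measures of mass zero, in total variation with weight $1+W$.

Let $W$ be any of the weights of Proposition~\ref{prop:weights}. It has compact sublevel sets and satisfies $\GA W\le-cW+C$, so $P_tW\le e^{-ct}W+C/c$. By Lemma~\ref{lem:kernel}, the theorem applies to $P_t$ for large $t$. We obtain a unique stationary state $F$, together with
\begin{equation}\label{harris}
\|WS_tf\|_{L^1}\le Ce^{-\lambda t}\|Wf\|_{L^1}\qquad\text{if }M_f=0.
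\end{equation}
By $F=S_tF$ and Lemma~\ref{lem:kernel}, $\log F$ is locally bounded.

\step{2: Change of space.}
\begin{lemma}\label{lem:split}
Let $\log\omega$ be locally bounded and put $\|f\|=\|\omega f\|_{L^p}$. Assume \eqref{far}, and assume that $\|Wf\|_{L^1}\le C\|f\|$ for one of the weights $W$ in \eqref{harris}. Then $\|F\|<\infty$ and \eqref{decay} holds.
\end{lemma}

\begin{proof}
Write $S_T=\mathcal A+\mathcal B$ with $\mathcal Af=S_T(f\mathbf 1_{r\le R})$. Lemma~\ref{lem:kernel} and the finite speed give $\|\mathcal Af\|\le C\|f\|_{L^1}$, and $\|\mathcal B\|\le1/2$ by \eqref{far}. In the same way, $S_t$ is bounded uniformly for $t\in[T,2T]$. By induction,
\[
S_{jT}=\mathcal B^j+\sum_{i=0}^{j-1}\mathcal B^{j-1-i}\mathcal AS_{iT}.
\]
If $f$ is a bounded probability density with compact support, this shows that $\|S_{jT}f\|$ is bounded. Since $S_{jT}f\to F$ in $L^1$, we get $\|F\|<\infty$. If $M_f=0$, the same identity and \eqref{harris} give geometric decay of $\|S_{jT}f\|$, and \eqref{decay} follows.
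\end{proof}

Proposition~\ref{prop:far} and Lemma~\ref{lem:split} prove \eqref{decay}. The embedding in the lemma follows from H\"older's inequality, for a weight $W$ with exponent smaller than $\sigma$. Since $\GA W\le CW$ and $\LL G\le CG$ everywhere, interpolation shows that $S_t$ has norm at most $e^{Ct}$ for $\omega=W^{1/p}G^{1/p-1}$. If $\nabla V$ is bounded, all the weights with exponent $\sigma$ are equivalent to this one. This proves (ii). The case $p=\infty$ gives the upper bound in (i), as well as $F\le CG$.

\step{3: Comparison.}
\begin{lemma}\label{lem:comp}
Let $Z$ be locally bounded and, for large $r$, of class $C^1$ in $x$ and $C^2$ in $\alpha$. Let $G$ be as in Proposition~\ref{prop:weights}.
\begin{enumerate}
\item[(a)] If $Z\le CG$ and $\LL Z\ge0$ for large $r$, then $F\ge cZ$ for some $c>0$.
\item[(b)] If $Z$ is positive and continuous and $\LL Z\le0$ for large $r$, then $F\le CZ$.
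\end{enumerate}
\end{lemma}

\begin{proof}
Let the differential inequalities, including \eqref{lyap}, hold for $r\ge R$. Put $u=cZ-F$ or $u=F-CZ$, with the constant chosen so that $u\le0$ for $r\le R+2$. Then $N=\operatorname{ess\,sup}u/G$ is finite. If $N>0$, \eqref{ito} gives $u\le S_1u\le NS_1G\le Ne^{-c'}G$ for $r>R+2$, with $c'>0$. This contradicts the definition of $N$.
\end{proof}

Taking $Z=\underline G$ and using $K=o(V)$, we obtain the lower bound in (i). \qed

\subsection{Proof of Theorem \ref{thm:non}}\label{sec:non}

If $\kappa\ge1$, the first coordinate of $x_t$ is almost surely strictly increasing, which is incompatible with stationarity. From now on $\kappa<1$.

\step{1: A criterion.}
Let $u$ be unbounded above, and equal to a Lipschitz function of $x$ plus a bounded function. We claim that if $\GA u\ge0$ for $r\ge R$, there is no stationary state.

Otherwise, by Lemma~\ref{lem:kernel}, the stationary state is positive and the time-one chain is irreducible. By Kac's theorem \cite[Chapters 10--11]{MT}, the hitting time $T_R$ of $\{r\le R\}$ has finite mean from almost every $z$. Since $|u(X_{t\wedge T_R})|\le C_z(1+T_R)$, optional stopping gives $u(z)\le\sup_{r=R}u$ for almost every $z$ with $r>R$. This is a contradiction.

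\step{2: Above the threshold.}
For a constant force $A\in\RR^2$, the angular generator $D\partial_\alpha^2-(\tau^\perp\cdot A)\partial_\alpha$ has invariant density proportional to $e^{-\tau\cdot A/D}$. Denote the corresponding average by $\langle\cdot\rangle$. The mean velocity is
\[
v(A):=\langle b\rangle=\kappa e_1-m(|A|/D)\,A/|A|.
\]
Let $\chi(A,\alpha)\in\RR^2$ solve $(D\partial_\alpha^2-(\tau^\perp\cdot A)\partial_\alpha)\chi=v(A)-b$ with $\int\chi\,\rd\alpha=0$. It is smooth in $(A,\alpha)$. When $\nabla V$ is bounded,
\begin{equation}\label{corr}
\GA\big(x+\chi(\nabla V,\alpha)\big)=v(\nabla V)+O(|\nabla^2V|).
\end{equation}
In case (b) we have $K_+<\infty$, and the first component of the right-hand side is positive for large $r$. Step 1 applies.

\step{3: At the threshold.}
In case (c) put $k=K_-/D$, so that $\kappa=m(k)$. Here $n=x/r$ and $\theta=\alpha-\psi$. We evaluate $v$ and $\chi$ at $A=K_-n$, and write $\chi=\chi_1(\theta)n+\chi_2(\theta)n^\perp$. Let
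\[
u_0=r\phi(\psi),\qquad\phi=1+\cos\psi-(1-\cos\psi)^2 .
\]
Since $v=\kappa(e_1-n)$, we find $v\cdot\nabla u_0=\kappa(1-\cos\psi)^2(3+\cos\psi)$. Also $\nabla u_0\cdot\chi=\phi\chi_1+\phi'\chi_2$, so
\[
\GA(u_0+\nabla u_0\cdot\chi)=v\cdot\nabla u_0+\frac{j(\psi,\alpha)+o(1)}r,\qquad j=(b\cdot n^\perp)\,\partial_\psi(\phi\chi_1+\phi'\chi_2),
\]
where the derivative is taken at fixed $\alpha$. Add $u_2(\psi,\alpha)/r$, where $u_2$ solves the angular Poisson equation with source $\langle j\rangle-j$. The resulting function $u$ satisfies
\[
\GA u=\kappa(1-\cos\psi)^2(3+\cos\psi)+\frac{\langle j\rangle(\psi)+o(1)}r .
\]
The first term is positive for $\psi\ne0$, and $\langle j\rangle$ is continuous. By Step 1 it suffices to prove $\langle j\rangle(0)>0$.

At $\psi=0$ we have $\phi=2$, $\phi'=0$ and $\phi''=-1$, so $\langle j\rangle(0)=-2\langle\chi_1'\sin\theta\rangle-\langle\chi_2\sin\theta\rangle$. Testing the equation of $\chi_1$ against $\cos\theta$ gives
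\[
-D\langle\chi_1'\sin\theta\rangle=\langle\cos^2\theta\rangle-\langle\cos\theta\rangle^2=m'(k).
\]
The equation of $\chi_2$ has the solution $\chi_2'=(e^{k\cos\theta}/I_0(k)-1)/K_-$, whence
\[
\langle\chi_2\sin\theta\rangle=D\langle(\chi_2')^2\rangle=\frac{1-I_0(k)^{-2}}{Dk^2}.
\]
Thus $Dk^2\langle j\rangle(0)=w(k):=2k^2m'-1+I_0^{-2}$. The Riccati equation $m'=1-m/k-m^2$ yields $w'=2km'-2mw$, that is, $(I_0^2w)'=2km'I_0^2>0$. Since $w(0)=0$, we conclude that $w(k)>0$. \qed

\section{Decay in the natural space}\label{sec:nat}

Let $\mu=F\rd z$. The map $f\mapsto f/F$ identifies $S_t$ on $L^2(F^{-1})$ with the adjoint of the contraction $P_t$ on $L^2(\mu)$. A weight $W$ with small exponent lies in $L^2(\mu)$, so $\|Wf\|_{L^1}\le C\|f\|_{L^2(F^{-1})}$. By Lemma~\ref{lem:split}, the decay in Theorem~\ref{thm:nat} therefore reduces to \eqref{far} for $p=2$, $\omega=F^{-1/2}$ and $t=T$.

\subsection{Proof of Theorem \ref{thm:nat} (a)}

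We shall determine $\log F$ up to an error $O(K)$, which is the precision needed in Proposition~\ref{prop:far}. The hypothesis gives $rK/V\to s$, and, with $\delta=(s-1)/2$,
\begin{equation}\label{potter}
K(\rho)\le K(r)(\rho/r)^\delta\qquad\text{for }r\ge\rho\text{ large}.
\end{equation}

\step{1: The angular profile.}
If $\kappa=0$, take $\Phi=1$. Otherwise \eqref{Phi} has a regular singular point at $\pi$, with negative exponent $-s(1-\kappa)/\kappa$. So it has a unique solution analytic there, which is symmetric about $\pi$ and extends to $(0,2\pi)$. At $\psi=0$ the exponent is $s(1+\kappa)/\kappa>2$. Subtracting a suitable even quadratic polynomial leaves a remainder $\rho$ with
\[
\psi\rho'=\big(s(1+\kappa)/\kappa+O(\psi^2)\big)\rho+O(\psi^4),
\]
where the coefficients are analytic. Hence $\rho^{(i)}=o(|\psi|^{2-i})$ for $i\le2$, and $\Phi\in C^2(\S^1)$. Evaluating \eqref{Phi} at a minimum gives $\Phi\ge1/(1+\kappa)$. The vector $q_0=\Phi n+s^{-1}\Phi'n^\perp$ thus satisfies
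\begin{equation}\label{q0}
H_+(q_0)=0,\qquad H_-(q_0)=1-2\Phi\le-2c_0,\qquad c_0:=\frac{1-\kappa}{2(1+\kappa)}.
\end{equation}

Fix a small $\eta>0$. Take a smooth $\Phi_\eta$ within $\eta$ of $\Phi$ in $C^2$, and put $\Psi_0=V\Phi_\eta(\psi)$. In the variables $(x,\theta)$ we have $\LL(e^{-\Psi_0}h)=e^{-\Psi_0}(\mathsf B+Q)h$, where
\[
\mathsf B=D\partial_\theta^2-b\cdot\nabla+\beta\partial_\theta,\qquad\beta=-K\sin\theta+\frac{b\cdot n^\perp}r,
\]
\[
Q=K\big[(\Phi_\eta-1)\cos\theta+\kappa\Phi_\eta\cos\psi\big]+\frac Vr\Phi_\eta'\,(\sin\theta-\kappa\sin\psi).
\]
The function $V/r-K/s$ is $o(K)$, with derivative $o(K/r)$. By \eqref{Phi}, for $|\theta|\le\eta$ and $r\ge R=R(\eta)$,
\begin{equation}\label{Q}
|Q|\le C\eta K,\qquad|\nabla Q|\le C\eta K/r,\qquad|\partial_\theta Q|\le CK.
\end{equation}
Here and in Step 2, $C$ does not depend on $\eta$.

\step{2: An exact solution near $\theta=0$.}
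Consider the diffusion generated by $\mathsf B$, with $\theta$ reflected at $\pm\eta$, and stopped when $r=R$. Its radius decreases at speed at least $(1-\kappa)/2$, so its lifetime is bounded in terms of the starting point. Let $\zeta(r)$ be a smooth cut-off, equal to $0$ for $r\le2R$ and to $1$ for $r\ge3R$, with $|\zeta'|\le2/R$. Then $\zeta Q$ also satisfies \eqref{Q}. Set
\[
h(x,\theta)=\EE_{x,\theta}\exp\int\zeta Q\,\rd t .
\]
We claim that
\begin{equation}\label{hlip}
|\nabla\log h|\le C\eta K,\qquad|\partial_\theta\log h|\le C.
\end{equation}

Run two copies with the same noise, from points at radius about $r_0$ that are so close that the paths stay within distance $1$. Let $\xi$ and $d$ be the distances between their positions and between their angles. The reflection can only decrease $d$. For $e\in\RR^2$ we have
\[
-e\cdot(\nabla b)e=\frac{-\cos\theta\,(e\cdot n^\perp)^2+\sin\theta\,(e\cdot n)(e\cdot n^\perp)}r\le\frac{\eta|e|^2}r .
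\]
Moreover $\partial_\theta\beta\le-K/2$ and $|\nabla\beta|\le C\eta K/r$. Therefore
\[
\xi'\le C\eta\,\xi/r+d,\qquad d'\le-Kd/2+C\eta K\xi/r.
\]
For large $R$, the quantity $N=\xi+4d/K$ satisfies $N'\le C\eta N/r$, so $N\le N(0)(r_0/r)^{C\eta}$. If $C\eta<\delta/2$, then \eqref{potter} gives $\int K\xi r^{-1}\rd t\le CK(r_0)N(0)$. Integrating the inequality for $d$ gives $\int Kd\,\rd t\le2d(0)+C\eta K(r_0)N(0)$. By \eqref{Q}, the two values of $\int\zeta Q\,\rd t$ differ, on every path, by at most $C\eta K(r_0)\xi(0)+Cd(0)$. This proves \eqref{hlip}.

By the Markov property, $(\mathsf B+Q)h=0$ in distributions on $\{r>3R,\ |\theta|<\eta\}$, and $h$ is smooth there by \cite{Hor}. Put
\[
f_0=e^{-\Psi_0}h,\qquad\Psi(x)=\Psi_0(x)-\log h(x,0).
\]
On this set $\LL f_0=0$, $f_0$ is comparable to $e^{-\Psi}$, and $|\partial_\theta f_0|\le Cf_0$. For large $r$, $q=\nabla\Psi/K$ equals $q_0+O(\eta)$. For small $\eta$, \eqref{q0} then gives
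\begin{equation}\label{qq}
H_+(q)\le1/2,\qquad H_-(q)\le-c_0,\qquad\Psi\ge V/4.
\end{equation}

\step{3: Barriers.}
Constants may now depend on $\eta$, and $r$ is large. With $\gamma=1-c_0/2$, let
\[
E=\exp\Big(-\Psi+\frac{\gamma K}D\big(\cos(\eta/3)-\cos\theta\big)\Big).
\]
Formula \eqref{J2} with $g\equiv\gamma$ shows that $\LL E\le CKE$ everywhere, and that $\LL E\le-cKE$ for $|\theta|\ge\eta/4$. Furthermore $E\le e^{-\Psi-cK}$ for $|\theta|\le\eta/4$, and $E\ge e^{-\Psi+cK}$ for $|\theta|\ge\eta/2$. Let $\vartheta(\theta)\ge0$ be a smooth cut-off, equal to $1$ for $|\theta|\le\eta/2$ and supported in $|\theta|<\eta$. Define
\[
Z_\pm=\vartheta(\theta)\,(2\mp1/r)f_0\pm E .
\]
We claim that $\pm\LL Z_\pm\le0$. Note first that, for $|\theta|<\eta$,
\[
\pm\LL\big((2\mp1/r)f_0\big)=-r^{-2}(\cos\theta+\kappa\cos\psi)f_0\le-cr^{-2}e^{-\Psi}.
\]
For $|\theta|\le\eta/4$ this dominates $\LL E\le CKe^{-\Psi-cK}$, because $K\ge cr^\delta$. For $\eta/4\le|\theta|\le\eta/2$ both terms have the right sign. For $|\theta|\ge\eta/2$ the cut-off produces terms of size $O(Ke^{-\Psi})$, which are absorbed by $-cKE$. This proves the claim.

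We extend $Z_\pm$ to small $r$ and apply Lemma~\ref{lem:comp}, with a weight $G$ of exponent less than $1/4$. It gives
\[
F\le e^{-\Psi+CK}\ \text{ for all }\theta,\qquad F\ge ce^{-\Psi}\ \text{ for }|\theta|\le\eta/4.
\]
Next write $F(z')=\int p_t(z,z')F(z)\,\rd z$ with $t=1/K(x')$. By \eqref{girs}, $p_t\ge e^{-CK}p_t^0$. Under $p_t^0(z,z')\,\rd z$ we have $|x-x'|\le2t$, and $\alpha-\alpha'$ is a wrapped Gaussian of variance $2Dt$. So $\{|\theta|\le\eta/4\}$ has probability at least $e^{-CK}$. Consequently
\[
|\log F+\Psi|\le CK\qquad\text{for all }\theta\text{ and large }r.
\]

\step{4: Conclusion.}
We have shown that $F^{-1/2}=e^{\Psi/2+O(K)}$. By \eqref{qq}, $H_+(q/2)\le-1/4$ and $H_-(q/2)\le-c_0/2$. Lemma~\ref{lem:large}, applied to $\Psi/2$, provides weights satisfying \eqref{lyap}, and Proposition~\ref{prop:far} gives \eqref{far}. Finally $\partial_r\Psi=(\Phi+O(\eta))K$, where $\eta$ is arbitrarily small. Hence $-\log F=(\Phi+o(1))V$. \qed

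\subsection{Proof of Theorem \ref{thm:nat} (b)}

Here $\nabla^2V\to0$, and $U:=-\log F$ is smooth by \cite{Hor}. We show that $U$ increases radially at a uniform rate, and deduce that it decreases along typical trajectories.

\step{1: A uniform Harnack inequality.}
Let $\ell=3+2t_3$, with $t_3$ as in Lemma~\ref{lem:kernel}. Let $u\ge0$ solve $\GA u=0$ or $\LL u=0$ on $B(x_0,\ell)$. The interior hypoelliptic estimates \cite{Hor} give $\|u\|_{C^1(B(x_0,1))}\le C\|u\|_{L^1(B(x_0,2))}$. The constant is independent of $x_0$, because the coefficients range over a bounded set of $C^\infty$ and the brackets used do not degenerate. On $B(x_0,1)$ we have $u=P_{t_3}u$ or $u=S_{t_3}u$, so Lemma~\ref{lem:kernel} yields
\begin{equation}\label{harnack}
\|u\|_{C^1(B(x_0,1))}\le C\inf_{B(x_0,1)}u .
\end{equation}
In particular $\nabla U$ and $\partial_\alpha U$ are bounded.

\step{2: Radial growth of $U$.}
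Let $Z_t$ be the time-reversed process, whose generator is
\[
\GR u=F^{-1}\LL(Fu)=D\partial_\alpha^2u-b\cdot\nabla u+(a-2D\partial_\alpha U)\partial_\alpha u .
\]
Differentiating $\LL F=0$ gives $\GR\partial_iU=F^{-1}\partial_\alpha(F\partial_ia)$. Fix $\eps>0$. Since $\nabla^2V\to0$ and $\nabla^2V\,x\to0$, for $r\ge R=R(\eps)$ we have
\begin{equation}\label{RR}
\GR(x\cdot\nabla U)=-b\cdot\nabla U+O(\eps),\qquad\GR|\nabla U|^2=2D|\partial_\alpha\nabla U|^2+O(\eps).
\end{equation}

Start $Z$ at $z_0=(x_0,\alpha_0)$ with $r_0=|x_0|$ large, and stop it at the hitting time $T_R$ of $\{r\le R\}$. Let $\nu$ be its expected occupation measure. The function $g=G/F$ is bounded below, $\log g$ is Lipschitz, and $\GR g\le-cg$ for $r\ge R$. Therefore $\EE e^{cT_R}\le Cg(z_0)$ and $\int g\,\rd\nu\le g(z_0)/c$. This has three consequences:
\[
\nu(\RR^2)=\EE T_R\le Cr_0,\qquad\nu(B(x_0,\ell))\le C,\qquad\nu(r\le R+\ell)\le C_R .
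\]
The last one uses the strong Markov property, and $C$ is independent of $R$.

Let $\bar U(x)$ be the average of $U$ over $\alpha$, so that $\GR\bar U=-b\cdot\nabla\bar U$. Dynkin's formula and \eqref{RR} give
\[
|x_0\cdot\nabla U(z_0)-\bar U(x_0)|\le C_R+C\eps r_0+2\int|\nabla U-\nabla\bar U|\,\rd\nu,\qquad
\int|\partial_\alpha\nabla U|^2\rd\nu\le C(1+\eps r_0).
\]
On $\{r>R\}\setminus\{z_0\}$ we have $\nu=Fu\,\rd z$ with $\GA u=0$. Apply \eqref{harnack} to $u$ and $F$. If $|x|>R+\ell$ and $|x-x_0|>\ell$, the values of the density of $\nu$ on $\{x\}\times\S^1$ are therefore uniformly comparable. The Poincar\'e inequality on $\S^1$ and the Cauchy--Schwarz inequality then yield
\[
\int|\nabla U-\nabla\bar U|\,\rd\nu\le C_R+C\sqrt{r_0(1+\eps r_0)} .
\]
As $\eps$ is arbitrary, $x\cdot\nabla U=\bar U+o(r)$. Theorem~\ref{thm:main}(i) gives $\bar U\ge cr-C$, so
\begin{equation}\label{radial}
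\partial_rU\ge c_1>0\qquad\text{for large }r.
\end{equation}

\step{3: Typical trajectories.}
Let $T$ be large and let $r$ be large depending on $T$. Put $v=v(\nabla V(x))$. Call a pair $(z,z')$ \emph{typical} if $|x'-x-Tv|\le T^{2/3}$. By \eqref{corr}, $x_T-x-Tv$ is a bounded term plus a martingale with bracket $O(T)$. So $(z,X_T)$ is typical with probability at least $1-CT^{-1/3}$.

The map $A\mapsto v(A)$ is a local diffeomorphism for $A\neq0$, because $m,m'>0$. For small $\delta>0$ there is thus a vector $A'=\nabla V(x)+O(\delta)$ with $v':=v(A')=v+\delta x/r$. The process driven by the constant force $A'$ and started in $B(x,1)$ ends in $B(x+Tv',1+T^{2/3})$ with probability at least $1/2$. By Girsanov's formula, its relative entropy with respect to \eqref{sde} on $[0,T]$ is at most $C\delta^2T+1$. By the entropy inequality, the same event has probability at least $e^{-C\delta^2T-C}$ for \eqref{sde}. Since $\mu$ is stationary and $U$ is Lipschitz,
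\[
\bar U(x+Tv')\le\bar U(x)+C\delta^2T+CT^{2/3}.
\]
On the other hand, \eqref{radial} gives $\bar U(x+Tv)\le\bar U(x+Tv')-c_1\delta T/2$. Fixing $\delta$ small, we find $c_2>0$ such that, for large $T$,
\begin{equation}\label{typ}
F(z)\le e^{-c_2T}F(z')\qquad\text{for typical pairs.}
\end{equation}

\step{4: Conclusion.}
Split $\mathbf 1_{r>R}P_T=P'+P''$ according to whether the pair is typical or not. By Cauchy--Schwarz, $(P''u)^2\le CT^{-1/3}P_T(u^2)$. So $P''$ has norm at most $CT^{-1/6}$ on $L^2(\mu)$.

The function $G_0=e^{-\tau\cdot\nabla V/D}$ is bounded above and below, and $\LL G_0=o(1)G_0$. By \eqref{ito}, $\int p_T(z,z')\,\rd z=S_T1(z')\le C$ for $|x'|$ large depending on $T$, with $C$ independent of $T$. Then \eqref{typ} gives
\[
\int(P'u)^2\rd\mu\le\int P'(u^2)\,\rd\mu\le Ce^{-c_2T}\int u^2\rd\mu.
\]
Hence $\mathbf 1_{r>R}P_T$ has norm at most $1/2$ for suitable $T$ and $R$. This is \eqref{far}, by duality. \qed

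\subsection{Proof of Theorem \ref{thm:cex}}

The potential has a sequence of steep circular walls. On the upstream side of a wall, most of the stationary mass has crossed it downstream, travelled around it, and is now falling back almost deterministically. This motion dissipates almost no $L^2(\mu)$ norm.

\step{1: The potential.}
Let $R_1$ be large and $R_{j+1}=R_j^2$. Write $R=R_j$ and $\ell=\log R$. We take $V$ smooth and radial, with $K=V'=\log r$ for large $r$ outside the intervals $[R,R+2\ell^2+\ell^3]$. On such an interval, $K$ increases to $R^{3/2}$ over a length $\ell^2$, stays constant on a plateau of length $\ell^3$, and decreases over a length $\ell^2$. We arrange that $|K'|\le CK/\ell$.

Then \textbf{(A1-2-3)} hold with $K_-=\infty$. Also $|\nabla V|^2-2\Delta V\to\infty$, which implies the Poincar\'e inequality \cite[Appendix A.19]{Vil}. So the hypotheses of \cite{BHM} hold once a constant is added to $V$.

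Fix $\kappa\in(0,1)$, $D$ and $T$, and let $j\to\infty$. Let $r_0<r_1$ be the two radii in the wall at which $K=K_1:=R^{0.55}$. Set
\[
\mathcal W=\{r_0\le r\le r_1\},\quad\mathcal T=\{|r-r_1|\le2\},\quad\Delta=V(r_1)-V(r_0)\sim R^{3/2}\ell^3,\quad t_0=\lfloor R/10\rfloor .
\]
Note that $V(r_0)=o(\Delta)$ and $\Delta=o(K_1t_0)$.

\step{2: Motion inside the wall.}
Let $\hat x_t$ solve $\hat x'=-n(\hat x)+\kappa e_1$ with $\hat x_0=x$. We claim that, for $x$ in the wall with $\bar K:=K(x)\ge K_1/2$,
\begin{equation}\label{conc}
\EE_z\exp\big(c\bar K|x_T-\hat x_T|\big)\le C\bar K .
\end{equation}
Put $\varrho=1-\cos\theta$, $d=D/\bar K$ and $u=(\varrho+d)^{-1/2}$. Up to time $T$ we have $K=(1+o(1))\bar K$, and $\sqrt{\bar K}/r\to0$. A computation gives
\[
\frac{\GA u}u=-\frac{\bar K}2(1+\cos\theta)\Big(\frac{\varrho^2+d^2/2}{(\varrho+d)^2}+o(1)\Big)+\frac{D\varrho}{4(\varrho+d)}+o(1)\le-\frac{\bar K}7(1+\cos\theta)+D .
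\]
So $I=\bar K\int_0^T(1+\cos\theta)\,\rd t$ satisfies $\EE e^{I/7}\le C\sqrt{\bar K}$. Next,
\[
b-(\kappa e_1-n)=(1+\cos\theta)(n+\sin\theta\,n^\perp)-\sin\theta\cos\theta\,n^\perp,
\]
\[
\GA\big(K^{-1}\sin\theta\,n^\perp\big)=\sin\theta\cos\theta\,n^\perp+O(1/K).
\]
By It\^o's formula and Gr\"onwall's lemma, $\bar K|x_T-\hat x_T|\le C(1+I+\sup_{t\le T}|N_t|)$, where $N$ is a martingale with bounded bracket. This proves \eqref{conc}.

\step{3: Crossing the wall downstream.}
We show that $\mu(\mathcal T)\ge e^{-\Delta}$. Let $\sigma_1=1/(1+\kappa/2)<1$. Lemma~\ref{lem:large} gives $W=e^{\sigma_1V+O(K)}$ with $\GA W\ge cKW$ in the sector $|\psi|\le\pi/4$. Start from a point $z$ of the ball $B_+=B((R+2\ell^2)e_1,1)$. The process stays in the sector until time $t_0$. Let $\mathsf p$ be the probability that it leaves $\mathcal W$ through $r=r_1$ before $t_0$. Optional stopping for the submartingale $e^{-cK_1t}W(X_t)$ gives
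\[
W(z)\le\sup_{r=r_0}W+(\mathsf p+e^{-cK_1t_0})\sup_{\mathcal W}W .
\]
Here $W(z)\ge2\sup_{r=r_0}W$, so $\mathsf p\ge e^{-(\sigma_1+o(1))\Delta}$. By Theorem~\ref{thm:main}(i), $\mu(B_+)\ge e^{-o(\Delta)}$. A path which reaches $r_1$ before $t_0$ lies in $\mathcal T$ at one of $t_0+1$ integer times. By stationarity, $(t_0+1)\mu(\mathcal T)\ge e^{-(\sigma_1+o(1))\Delta}$, which proves the claim.

\step{4: The mass upstream.}
Follow $\hat x$ from $-r_1e_1$; it moves along the axis at speed $1+\kappa$. At some integer time of order $\ell^2$ it reaches a point $y$ of the plateau whose distance to the outer end of the plateau lies in $[\ell^2,\ell^2+2]$. We claim that
\begin{equation}\label{flat}
\mu(B(y,2))\ge\tfrac12e^{-R^{1.15}}\mu(\mathcal T),\qquad\mu(B(y,4+2T))\le CR\,\mu(\mathcal T).
\end{equation}

By Lemma~\ref{lem:kernel}, $\mu(B(x',1))\ge e^{-C(1+K(x)^2)}\mu(B(x,1))$ whenever $|x-x'|\le1$. Some unit ball centred in $\mathcal T$ has mass at least $\mu(\mathcal T)/(CR)$. Join it to $B(-r_1e_1,1)$ by a chain of unit balls which goes outwards, around the wall, and back in. This takes $O(\ell^2)$ steps with $K\le CK_1$ and $O(R)$ steps with $K\le C\ell$. Therefore $\mu(B(-r_1e_1,1))\ge e^{-R^{1.15}}\mu(\mathcal T)$.

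By \eqref{conc} applied to unit time steps, each step deviates from the flow by at most $K_1^{-1/2}$, except with probability $e^{-c\sqrt{K_1}}$. Over a time $O(\ell^2)$ the flow has Lipschitz constant $1+o(1)$. So the process goes from $B(-r_1e_1,1)$ to $B(y,2)$ with probability at least $1/2$. This proves the first inequality.

For the second, let $\sigma_2=1/(1-\kappa/2)>1$. Lemma~\ref{lem:large} gives $W=e^{\sigma_2V+O(K)}$ with $\GA W\le-cKW$ in the sector $|\psi-\pi|\le\pi/4$. Consider the stationary process on $[-t_0,0]$, and the event $X_0\in B(y,4+2T)$. On this event the path lies in the sector, and there are three cases.
\begin{itemize}
\item The path meets $r=r_1$. This has probability at most $(t_0+1)\mu(\mathcal T)$.
\item It meets $r=r_0$ but not $r=r_1$. Then at some integer time it is within distance $2$ of $r=r_0$, and it stays in $\mathcal W$ afterwards. By the supermartingale property of $W$, this has probability at most $(t_0+1)e^{-(\sigma_2-o(1))\Delta}$.
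\item It stays in $\mathcal W$. As $e^{cK_1t}W(X_t)$ is a supermartingale there, this has probability at most $e^{C\Delta-cK_1t_0}$.
\end{itemize}
The last two bounds are $o(e^{-\Delta})$, so Step 3 completes the proof of \eqref{flat}.

\step{5: A test function.}
Let $M=R^{1.3}$, $\phi_0(x)=e^{-M|x-y|}$ and $\phi=\phi_0\mathbf 1_{B(y,4)}$. Norms are taken in $L^2(\mu)$. For starting points in $B(y,4+2T)$ we have $\bar K=R^{3/2}$. By \eqref{conc} and Jensen's inequality, $\EE e^{2M|x_T-\hat x_T|}\to1$ uniformly. It follows that
\[
P_T(\phi^2)\le(1+o(1))\,\phi_0(\hat x_T)^2\,\mathbf 1_{B(y,4+2T)}.
\]
If $|\hat x_T-y|\le3$, it also follows that $P_T\phi\ge(1-o(1))\phi_0(\hat x_T)$. Otherwise $\phi_0(\hat x_T)^2\le e^{-6M}$. Hence
\[
\|\phi\|^2=\int P_T(\phi^2)\,\rd\mu\le(1+o(1))\|P_T\phi\|^2+2e^{-6M}\mu(B(y,4+2T)).
\]
Since $\|\phi\|^2\ge e^{-4M}\mu(B(y,2))$, \eqref{flat} shows that the last term is $o(\|\phi\|^2)$. Finally $(\int\phi\,\rd\mu)^2\le\mu(B(y,4))\|\phi\|^2=o(\|\phi\|^2)$. So $P_T$ has norm $1$ on the functions of mean zero, and the theorem follows by duality. \qed

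\section{Concluding remarks}

The rate in Theorem~\ref{thm:main} can be computed from the weights and from bounds on the kernel $p^0_t$, which does not depend on $V$. We do not give a closed formula for it, so for small $\kappa$ the rate of \cite{BHM} remains more explicit.

Two questions are left open. First, when $K_-<K_+$, Theorems~\ref{thm:main} and~\ref{thm:non} do not cover the speeds between $m(K_-/D)$ and $m(K_+/D)$. There the answer should depend on how the force oscillates. Second, we have not proved decay in $L^2(F^{-1})$ for anisotropic superlinear potentials, although Theorem~\ref{thm:main} applies to them. The example of Theorem~\ref{thm:cex} needs a force which changes by an unbounded factor over distances $o(|x|)$. This suggests that the condition $|x|\,|\nabla^2V|\le C|\nabla V|$ at infinity may be enough.

\end{document}
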